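\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sg}{\mathbf{SG}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global boundedness of Fourier integral operators]
{A short proof of the global boundedness of Fourier integral operators on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cordero, Nicola and Rodino: a non-degenerate Fourier integral operator of $\sg$ type is bounded on the modulation space $M^p(\R^d)$ if neither of its two orders exceeds $-d|1/2-1/p|$. The proof combines an elementary $L^2$ estimate with H\"older's inequality on dyadic blocks of Gabor coefficients. It treats all $1\le p\le\infty$ at once and uses neither symbolic calculus nor interpolation.
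\end{abstract}

\maketitle

\section{Introduction}

A Fourier integral operator (FIO) with phase $\Phi$ and symbol $\sigma$ acts on $u\in\cS(\R^d)$ by
\begin{equation}\label{FIO}
Au(x)=\int e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat u(\eta)\,d\eta,
\end{equation}
where $\hat u(\eta)=\cF u(\eta)=\int e^{-2\pi i t\eta}u(t)\,dt$. In the local theory, $\Phi$ is homogeneous of degree one in $\eta$, and $\sigma\in S^m_{1,0}$ has compact support in $x$. If the phase is non-degenerate, $A$ is bounded on $L^2$ for $m=0$ \cite{H71}, and on $L^p$, $1<p<\infty$, for $m\le-(d-1)|1/2-1/p|$ \cite{SSS}. On the local spaces $\cF L^p$ the threshold is $-d|1/2-1/p|$ \cite{CNR09}; see \cite{N} for a refinement.

Once the support of $\sigma$ is unbounded in $x$, the decay of the symbol matters as well. Global results can be found in \cite{C,RS} for $L^2$ and in \cite{CR} for $L^p$. This note concerns the global result for modulation spaces, obtained by Cordero, Nicola and Rodino in \cite{CNR}. We begin with its setting.

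\medskip
\textbf{Global Fourier integral operators.} The class $\sg^{m_1,m_2}$ consists of the smooth functions $\sigma$ on $\R^{2d}$ such that, for all multi-indices $\alpha,\beta$,
\[
|\partial_\eta^\alpha\partial_x^\beta\sigma(x,\eta)|\le C_{\alpha,\beta}\la\eta\ra^{m_1-|\alpha|}\la x\ra^{m_2-|\beta|},
\]
where $\la x\ra=(1+|x|^2)^{1/2}$. Throughout the paper $\Phi$ is real-valued and, for some $\delta>0$,
\begin{equation}\label{phase}
\Phi\in\sg^{1,1},\qquad
\Big|\det\Big(\frac{\partial^2\Phi}{\partial x_i\partial\eta_l}\Big)\Big|>\delta\quad\text{on }\R^{2d}.
\end{equation}

\medskip
\textbf{Modulation spaces.} Fix $0\ne g\in\cS(\R^d)$. Feichtinger's space $M^p$, $1\le p\le\infty$, is the set of $f\in\cS'(\R^d)$ for which
\[
\|f\|_{M^p}=\big\|\cF\big(f\,\overline{g(\cdot-y)}\big)(\xi)\big\|_{L^p(\R^d_y\times\R^d_\xi)}
\]
is finite \cite{F,G}. We write $\tilde M^\infty$ for the closure of $\cS(\R^d)$ in $M^\infty$.

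\medskip
The result to be proved is \cite[Theorem 1.2]{CNR}.

\begin{theorem}\label{main}
Let $1\le p\le\infty$. Suppose that $\Phi$ satisfies \eqref{phase} and that $\sigma\in\sg^{m_1,m_2}$, where
\begin{equation}\label{threshold}
m_1\le-\kappa,\qquad m_2\le-\kappa,\qquad \kappa:=d\Big|\frac12-\frac1p\Big|.
\end{equation}
Then the operator \eqref{FIO} has a bounded extension to $M^p$ if $p<\infty$, and to $\tilde M^\infty$ if $p=\infty$.
\end{theorem}

In \cite{CNR} the endpoints $p=1,\infty$ are treated separately, each in two regions of phase space. The dyadic pieces of $A$ are conjugated by dilations so that their phases have bounded second derivatives. They are then estimated by the almost diagonalization of such operators \cite{CNR10} and the sharp dilation bounds of \cite{ST}, and summed by means of two composition theorems of the $\sg$ calculus \cite{C}. Complex interpolation with the $L^2$ theorem of \cite{C} gives the remaining exponents. The theorem was later extended to weighted spaces in \cite{CJT}. Guo and Zhao \cite{GZ} obtain related bounds by localization, scaling and interpolation. Their hypotheses allow $\partial_x^2\Phi$ to grow in $x$, whereas for an $\sg$ phase it may grow in $\eta$.

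Our proof replaces these steps by a count. The dyadic block $\la x\ra\asymp2^k$, $\la\xi\ra\asymp2^j$ of phase space contains $O(2^{d(k+j)})$ points of a Gabor lattice. Passing from $\ell^p$ to $\ell^2$ and back on this block therefore costs a factor $2^{\kappa(k+j)}$, which is exactly what \eqref{threshold} supplies. So there is no need to follow individual wave packets. It is enough to know that, in the $L^2$ sense, $A$ moves little mass between distant blocks.

The ingredients are classical. Comparing $\ell^p$ with $\ell^2$ on dyadic blocks is the method of Bernstein and Sz\'asz for absolutely convergent Fourier series \cite[Chapter VI]{Z}, and it also underlies the inclusions between Besov and modulation spaces (see \cite{ST}). Proposition \ref{sobolev} is a dyadic form of the known continuity of FIOs on weighted Sobolev spaces \cite{C,RS}; we prove it directly, starting from H\"ormander's $TT^*$ argument \cite{H73}, \cite[Chapter IX]{S}. From \cite{CNR} we keep the dyadic localization in both variables, the symmetry between $x$ and $\eta$, and the use of Hadamard's theorem. To our knowledge, it has not been observed before that Theorem \ref{main} follows from $L^2$ estimates and counting alone.

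Section \ref{sec2} introduces the blocks of Gabor coefficients, and Section \ref{sec3} contains the $L^2$ estimate. Theorem \ref{main} is proved in Section \ref{sec4}. Section \ref{sec5}, which is not needed for that proof, verifies that \eqref{threshold} cannot be relaxed.

\medskip
\textbf{Notation.} We write $X\lesssim Y$ if $X\le CY$, with $C$ independent of the dyadic indices and of the functions or sequences being estimated, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The $L^2$ inner product is $\la\cdot,\cdot\ra$, and $p'$ is the exponent conjugate to $p$. We set $\|f\|_{H^s}=\|\la\cdot\ra^s\hat f\|_{L^2}$ and $D_l=(2\pi i)^{-1}\partial_{x_l}$.

\section{Preliminary results on modulation spaces and Gabor frames}\label{sec2}

\subsection{Modulation spaces}
The following facts are in \cite[Chapters 11 and 12]{G}. Different windows give equivalent norms on $M^p$, and $\cF$ is an isomorphism of $M^p$. We have continuous inclusions $\cS\subset M^1\subset M^p\subset M^\infty$ and $L^\infty\subset M^\infty$. For $p<\infty$ the space $\cS$ is dense in $M^p$; in particular $M^1\subset\tilde M^\infty$.

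\subsection{Gabor frames}
Choose a real $g\in C_0^\infty((-\frac12,\frac12)^d)$ such that $\sum_{y\in\frac12\Z^d}g(\cdot-y)^2=1$. For $(y,n)$ in the lattice $\Lambda=\frac12\Z^d\times\Z^d$ put $g_{y,n}(t)=e^{2\pi int}g(t-y)$, and let
\[
C_gf=\big(\la f,g_{y,n}\ra\big)_{(y,n)\in\Lambda},\qquad
C_g^*c=\sum_{(y,n)\in\Lambda}c_{y,n}\,g_{y,n}.
\]
Expanding $fg(\cdot-y)$ in a Fourier series on the unit cube centred at $y$, one finds $C_g^*C_gf=f$. We use the standard description of $M^p$ by these coefficients \cite[Section 12.2]{G}.

\begin{theorem}\label{gabor}
Let $1\le p\le\infty$ and $f\in M^\infty$. Then $f\in M^p$ if and only if $C_gf\in\ell^p(\Lambda)$, and $\|f\|_{M^p}\asymp\|C_gf\|_{\ell^p}$.
\end{theorem}

We partition $\Lambda$ into the blocks
\[
Q_{k,j}=\{(y,n)\in\Lambda:\ 2^k\le\la y\ra<2^{k+1},\ 2^j\le\la n\ra<2^{j+1}\},\qquad k,j\ge0.
\]

\begin{lemma}\label{block}
Let $c$ be a sequence supported in $Q_{k,j}$, and let $C_0=2+\sqrt d$.

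\noindent$(i)$ On the support of $C_g^*c$ we have $C_0^{-1}\le2^{-k}\la t\ra\le C_0$.

\noindent$(ii)$ For every $s\in\Z$, $\|C_g^*c\|_{H^s}\lesssim2^{js}\|c\|_{\ell^2}$.

\noindent$(iii)$ If $1\le q\le2$, then $\|c\|_{\ell^2}\le\|c\|_{\ell^q}$. If $2\le q\le\infty$, then
\[
\|c\|_{\ell^2}\lesssim2^{d(1/2-1/q)(k+j)}\|c\|_{\ell^q}.
\]
\end{lemma}

\begin{proof}
Part $(i)$ holds because $|\la t\ra-\la y\ra|\le\sqrt d/2$ on $\supp g_{y,n}$. Part $(iii)$ follows from H\"older's inequality, since $\#Q_{k,j}\lesssim2^{d(k+j)}$.

The unit cubes centred at the points $y$ have bounded overlap. For $s\ge0$, part $(ii)$ therefore follows from Leibniz' rule and Parseval's identity on each cube. For $s<0$ the same identity gives
\[
\sum_{y,n}\la n\ra^{-2s}|\la u,g_{y,n}\ra|^2\lesssim\sum_y\|u\,g(\cdot-y)\|_{H^{-s}}^2\lesssim\|u\|_{H^{-s}}^2 .
\]
Hence $|\la C_g^*c,u\ra|\lesssim2^{js}\|c\|_{\ell^2}\|u\|_{H^{-s}}$, which is $(ii)$.
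\end{proof}

\section{Preliminary estimates for FIOs}\label{sec3}

It is convenient to remove the Fourier transform from \eqref{FIO} and to write
\[
T_af(x)=\int e^{2\pi i\Phi(x,\eta)}a(x,\eta)f(\eta)\,d\eta,
\]
so that $A=T_\sigma\cF$. The formal adjoint $T_a^*$ has the same form, with phase and symbol
\begin{equation}\label{adjoint}
\Phi^*(x,\eta)=-\Phi(\eta,x),\qquad a^*(x,\eta)=\overline{a(\eta,x)},
\end{equation}
and $\Phi^*$ again satisfies \eqref{phase}.

\begin{lemma}\label{hadamard}
For all $x,x',\eta\in\R^d$,
\[
|\nabla_\eta\Phi(x,\eta)-\nabla_\eta\Phi(x',\eta)|\gtrsim|x-x'|,\qquad
\la\nabla_x\Phi(x,\eta)\ra\gtrsim\la\eta\ra.
\]
\end{lemma}

\begin{proof}
By \eqref{phase} and Cramer's rule, the mixed Hessian of $\Phi$ has a uniformly bounded inverse. Hadamard's theorem \cite[Theorem 6.2.4]{KP} states that a smooth map $\R^d\to\R^d$ whose Jacobian matrix has a uniformly bounded inverse is a diffeomorphism. Thus the maps $x\mapsto\nabla_\eta\Phi(x,\eta)$ and $\eta\mapsto\nabla_x\Phi(x,\eta)$ have uniformly Lipschitz inverses. This gives the first estimate, as well as $|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x,0)|\gtrsim|\eta|$. The second estimate follows, since $|\nabla_x\Phi(x,0)|\lesssim1$.
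\end{proof}

We call a symbol $a$ \emph{adapted to} $(k,j)$ if $\la x\ra\asymp2^k$ and $\la\eta\ra\asymp2^j$ on its support, and
\[
|\partial_\eta^\alpha\partial_x^\beta a|\le C_{\alpha,\beta}\,2^{-j|\alpha|-k|\beta|}\qquad\text{for all }\alpha,\beta.
\]
The constants in this definition are understood to be independent of $k,j$, and the estimates below depend on $a$ only through them. If $a$ is adapted to $(k,j)$, so are $D_la$ and $2^{-j\mu}\omega a$, for any fixed $\omega\in\sg^{\mu,0}$.

\begin{proposition}\label{sobolev}
If $a$ is adapted to $(k,j)$, then for every $s\in\Z$
\[
\|T_af\|_{H^s}\lesssim2^{js}\|f\|_{L^2},\qquad
\|T_a^*h\|_{H^s}\lesssim2^{ks}\|h\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Since $a^*$ is adapted to $(j,k)$, it suffices by \eqref{adjoint} to prove the first estimate.

\emph{The case $s=0$.} For $x\ne x'$ put $r=2^j|x-x'|$. After the substitution $\eta=2^j\zeta$, the kernel of $T_aT_a^*$ is
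\[
K(x,x')=2^{jd}\int e^{2\pi ir\varphi(\zeta)}\tau(\zeta)\,d\zeta,
\]
where
\[
\varphi(\zeta)=\frac{\Phi(x,2^j\zeta)-\Phi(x',2^j\zeta)}{2^j|x-x'|},\qquad
\tau(\zeta)=a(x,2^j\zeta)\overline{a(x',2^j\zeta)}.
\]
The function $\tau$ is supported in a fixed ball, and each of its derivatives is uniformly bounded. Lemma \ref{hadamard} gives $|\nabla\varphi|\gtrsim1$. By the mean value theorem in $x$ and \eqref{phase},
\[
|\partial^\alpha\varphi(\zeta)|\lesssim2^{j(|\alpha|-1)}\la2^j\zeta\ra^{1-|\alpha|}\lesssim1\qquad\text{on }\supp\tau .
\]
Integrating by parts $d+1$ times when $r\ge1$, we obtain
\[
|K(x,x')|\lesssim2^{jd}(1+2^j|x-x'|)^{-d-1}.
\]
Schur's test now gives $\|T_a\|_{L^2\to L^2}^2=\|T_aT_a^*\|_{L^2\to L^2}\lesssim1$.

\emph{From $s$ to $s+1$.} Assume the estimate for some $s$ and all adapted symbols. Differentiation under the integral sign gives
\begin{equation}\label{diff}
D_lT_a=T_{a\,\partial_{x_l}\Phi+D_la}.
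\end{equation}
As $\partial_{x_l}\Phi\in\sg^{1,0}$, the symbol on the right is $2^j$ times an adapted one. Hence
\[
\|T_af\|_{H^{s+1}}\lesssim\|T_af\|_{H^s}+\sum_{l=1}^d\|D_lT_af\|_{H^s}\lesssim2^{j(s+1)}\|f\|_{L^2}.
\]

\emph{From $s$ to $s-1$.} The function $\la\nabla_x\Phi\ra^2$ lies in $\sg^{2,0}$, so by Lemma \ref{hadamard} its reciprocal lies in $\sg^{-2,0}$. Therefore the symbols
\[
a_l=\frac{2^ja\,\partial_{x_l}\Phi}{\la\nabla_x\Phi\ra^2}\quad(1\le l\le d),\qquad
a_0=\frac{2^ja}{\la\nabla_x\Phi\ra^2}-\sum_{l=1}^dD_la_l
\]
are adapted to $(k,j)$. By \eqref{diff} we have $2^jT_a=T_{a_0}+\sum_{l=1}^dD_lT_{a_l}$, and so
\[
\|T_af\|_{H^{s-1}}\lesssim2^{-j}\sum_{l=0}^d\|T_{a_l}f\|_{H^s}\lesssim2^{j(s-1)}\|f\|_{L^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

By \eqref{threshold} we have $\sigma\in\sg^{-\kappa,-\kappa}$. Note also that $0\le\kappa\le d/2$.

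\subsection{Estimate for a pair of blocks}
Let $c$ be supported in $Q_{j,k'}$ and $b$ in $Q_{k,j'}$, and put $\rho=\max(|j-j'|,|k-k'|)$. We claim that
\begin{equation}\label{key}
|\la T_\sigma C_g^*c,C_g^*b\ra|\lesssim2^{-d\rho/2}\|c\|_{\ell^p}\|b\|_{\ell^{p'}}.
\end{equation}

Write $f=C_g^*c$ and $h=C_g^*b$, and fix $\chi\in C_0^\infty((0,\infty))$ equal to $1$ on $[C_0^{-1},C_0]$. The symbol
\[
a(x,\eta)=2^{\kappa(j+k)}\chi(2^{-k}\la x\ra)\,\sigma(x,\eta)\,\chi(2^{-j}\la\eta\ra)
\]
is adapted to $(k,j)$. By Lemma \ref{block}$(i)$,
\[
\la T_\sigma f,h\ra=2^{-\kappa(j+k)}\la T_af,h\ra .
\]
For $s\in\Z$, Proposition \ref{sobolev} and Lemma \ref{block}$(ii)$ bound the last pairing in two ways:
\begin{align*}
|\la T_af,h\ra|&\le\|T_af\|_{H^s}\|h\|_{H^{-s}}\lesssim2^{s(j-j')}\|c\|_{\ell^2}\|b\|_{\ell^2},\\
|\la T_af,h\ra|&\le\|f\|_{H^{-s}}\|T_a^*h\|_{H^s}\lesssim2^{s(k-k')}\|c\|_{\ell^2}\|b\|_{\ell^2}.
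\end{align*}
Taking $s=\pm d$ and keeping the best of the four bounds, we get
\begin{equation}\label{l2}
|\la T_\sigma f,h\ra|\lesssim2^{-\kappa(j+k)-d\rho}\|c\|_{\ell^2}\|b\|_{\ell^2}.
\end{equation}
One of the exponents $p,p'$ is at most $2$, and the other, say $q$, satisfies $d(1/2-1/q)=\kappa$. Both $j+k'$ and $k+j'$ are at most $j+k+\rho$. Hence Lemma \ref{block}$(iii)$ gives
\begin{equation}\label{holder}
\|c\|_{\ell^2}\|b\|_{\ell^2}\lesssim2^{\kappa(j+k+\rho)}\|c\|_{\ell^p}\|b\|_{\ell^{p'}}.
\end{equation}
Since $\kappa\le d/2$, the estimates \eqref{l2} and \eqref{holder} prove \eqref{key}.

\subsection{Summation over the blocks}
Now let $f\in\cS$ and $c=C_gf$, and let $b$ be any finitely supported sequence on $\Lambda$. We have $c\in\ell^1$, so the series $f=C_g^*c$ converges absolutely in $L^1$. Moreover $T_\sigma:L^1\to L^\infty$ is bounded, because $\sigma$ is bounded. We may therefore split $c$ and $b$ into blocks and apply \eqref{key}:
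\[
|\la T_\sigma f,C_g^*b\ra|\lesssim\sum_{j,k',j',k\ge0}2^{-\frac d2\max(|j-j'|,|k'-k|)}\,
\|c\|_{\ell^p(Q_{j,k'})}\|b\|_{\ell^{p'}(Q_{k,j'})}.
\]
The first factor is a summable function of $(j,k')-(j',k)\in\Z^2$. By the inequalities of Young and H\"older on $\Z^2$, the sum is $\lesssim\|c\|_{\ell^p}\|b\|_{\ell^{p'}}$. The left-hand side equals $|\sum_{\lambda\in\Lambda}(C_gT_\sigma f)_\lambda\overline{b_\lambda}|$, so taking the supremum over $b$ yields
\[
\|C_gT_\sigma f\|_{\ell^p}\lesssim\|C_gf\|_{\ell^p}.
\]
Theorem \ref{gabor} and the Fourier invariance of $M^p$ now give
\[
\|Au\|_{M^p}=\|T_\sigma\hat u\|_{M^p}\lesssim\|\hat u\|_{M^p}\asymp\|u\|_{M^p},\qquad u\in\cS.
\]
For $p<\infty$ the theorem follows by density. For $p=\infty$, condition \eqref{threshold} is the same as for $p=1$, so $A\cS\subset M^1\subset\tilde M^\infty$. Hence $A$ extends to a bounded operator on $\tilde M^\infty$. \qed

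\section{Sharpness of the thresholds}\label{sec5}

Both conditions in \eqref{threshold} were shown to be optimal in \cite{CNR09,CNR}, by means of non-linear changes of variables. For completeness we include a version of that argument. It uses the standard equivalence
\begin{equation}\label{local}
\|\la D\ra^sv\|_{M^p}\asymp\|\la\cdot\ra^s\hat v\|_{L^p},\qquad s\in\R,
\end{equation}
for smooth $v$ supported in a fixed compact set. This combines the lifting property of $\la D\ra^s$ \cite{T} with the local description of modulation spaces \cite{RSTT}.

\begin{proposition}
Let $1\le p\le\infty$ and $m>-\kappa$. There are a phase satisfying \eqref{phase} and a symbol in $\sg^{m,-\infty}$, compactly supported in $x$, for which the estimate $\|Au\|_{M^p}\lesssim\|u\|_{M^p}$, $u\in\cS$, fails. The same holds with a symbol in $\sg^{-\infty,m}$, compactly supported in $\eta$.
\end{proposition}

\begin{proof}
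The second statement follows from the first, applied to $p'$, by duality and \eqref{adjoint}.

For the first, take a real $\theta\in C_0^\infty(\R^d)$ equal to $|x|^2$ on the unit ball, and $\epsilon>0$ with $\epsilon|\nabla\theta|\le1/4$. Then $\psi(x)=(x_1+\epsilon\theta(x),x_2,\dots,x_d)$ is a diffeomorphism equal to the identity outside a compact set, so the phases $\psi^{\pm1}(x)\cdot\eta$ satisfy \eqref{phase}. Let $G\in C_0^\infty(\R^d)$ equal $1$ for $|x|\le2$. With the symbol $G(x)\la\eta\ra^m$, these phases give the operators
\[
A_\pm u=G\cdot(\la D\ra^mu)\circ\psi^{\pm1}.
\]
Fix a smooth $w\ne0$ supported in the unit ball. For $R\ge1$ put
\[
u_R=w\,e^{2\pi iR\psi_1},\qquad v_R=u_R\circ\psi^{-1}=(w\circ\psi^{-1})\,e^{2\pi iRx_1}.
\]
Then $A_+\la D\ra^{-m}v_R=u_R$ and $A_-\la D\ra^{-m}u_R=v_R$, and clearly $\|\la\cdot\ra^s\hat v_R\|_{L^p}\asymp R^s$.

On $\supp w$ the function $\psi_1$ is quadratic with non-degenerate Hessian, so $|\hat u_R|\lesssim R^{-d/2}$. Outside the shell $R/2\le|\xi|\le2R$, integration by parts gives $|\hat u_R(\xi)|\lesssim(R+|\xi|)^{-N}$ for every $N$. Hence, for $s\in\R$ and $1\le q\le\infty$,
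\[
\|\la\cdot\ra^s\hat u_R\|_{L^q}\lesssim R^{s+d/q-d/2},\qquad
\|\hat u_R\|_{L^p}\ge\frac{\|w\|_{L^2}^2}{\|\hat u_R\|_{L^{p'}}}\gtrsim R^{d/p-d/2}.
\]
In view of \eqref{local}, boundedness of $A_+$ forces $R^{d/p-d/2}\lesssim R^{-m}$, and boundedness of $A_-$ forces $1\lesssim R^{-m+d/p-d/2}$. Letting $R\to\infty$, we see that both can hold only if $m\le-\kappa$.
\end{proof}

\end{document}
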